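\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\def\e{{\mathrm{e}}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\div{\mathop{\rm div}\nolimits}
\def\Lip{\mathop{\rm Lip}\nolimits}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mD{{\mathbb D}}
\def\sA{{\mathscr A}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sT{{\mathscr T}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\fc{{\mathfrak c}}
\def\Os{{\mathsf O}}
\def\geq{\geqslant}
\def\leq{\leqslant}
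\allowdisplaybreaks

\begin{document}

\title[Supercritical SDEs beyond the scaling threshold]{Weak well-posedness of supercritical SDEs with Besov drifts beyond the scaling threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,1)$ and
$$
\sL_t\varphi(x)=\int_{\mR^d}\big[\varphi(x+z)-\varphi(x)\big]\sigma(t,x,z)\nu(\dif z)+b(t,x)\cdot\nabla\varphi(x),
$$
where $\nu$ is a possibly singular L\'evy measure of $\alpha$-stable type, $\sigma$ is elliptic and H\"older continuous in $x$, and $b\in L^\infty_tB^\beta_{p,\infty}$ with $\beta\in(0,1)$. Song and Xie proved that the martingale problem is well-posed if $\fc:=p(\alpha+\beta-1)>d$. We extend their theorem to the range $\beta p>d$, $\fc>\alpha$, with no assumption on $\div b$ or on the densities of the solutions. All solutions from a given point agree in law up to an explicit stopping time. This time is infinite if $\fc>d$. Otherwise it is positive outside a set of starting points of Hausdorff dimension at most $d-\fc$. The dimension bound is attained. The range is exact: if $\beta p\leq d$ or $\fc\leq\alpha$, solutions can branch immediately from almost every point. For $\fc<d$ the stopping time cannot be removed in general. We remove it when $\div b$ is bounded below and the H\"older index of $\sigma$ exceeds $\alpha/2$.
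\end{abstract}

\maketitle

\section{Introduction}

A L\'evy type operator determines a Markov process once its martingale problem is known to have exactly one solution. For rough coefficients existence usually follows from compactness, and the difficulty lies in uniqueness. We study this question for
\begin{align}
\sL_t\varphi(x):=\int_{\mR^d}\big[\varphi(x+z)-\varphi(x)\big]\sigma(t,x,z)\nu(\dif z)+b(t,x)\cdot\nabla\varphi(x),\label{op}
\end{align}
where $d\geq1$ and $\nu$ is of $\alpha$-stable type with $\alpha\in(0,1)$. If $\cN$ is a Poisson random measure with intensity $\nu(\dif z)\dif r\dif t$, the corresponding stochastic differential equation (SDE) is
\begin{align}
\dif X_t=\int_0^\infty\!\!\int_{\mR^d}1_{[0,\sigma(t,X_{t-},z)]}(r)\,z\,\cN(\dif z,\dif r,\dif t)+b(t,X_t)\dif t,\quad X_0=x.\label{sde}
\end{align}
The small jumps are summable and are not compensated. For $\sigma\equiv1$ and $\nu(\dif z)=|z|^{-d-\alpha}\dif z$ the equation becomes
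\begin{align}
\dif X_t=\dif L_t+b(t,X_t)\dif t,\label{add}
\end{align}
where $L$ is an isotropic $\alpha$-stable process.

\vspace{2mm}
The case $\alpha<1$ is called supercritical, because the gradient has higher order than the jump part. Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that weak uniqueness for \eqref{add} can fail for a $\beta$-H\"older drift if $\alpha+\beta<1$. Strong well-posedness for $\beta>1-\alpha/2$ was studied in \cite{CSZ,CZZ}. Weak well-posedness was obtained in \cite{CZZ} for $\beta>1-\alpha$, and by Zhao \cite{Zhao} for drifts with small $(1-\alpha)$-H\"older seminorm; see also \cite{TW} for Lebesgue--H\"older drifts. For the general operator \eqref{op}, Song and Xie \cite[Theorem 2.2]{SX} proved weak well-posedness when
\begin{align}
b\in L^\infty_tB^\beta_{p,\infty}\quad\text{and}\quad\fc:=p(\alpha+\beta-1)>d.\label{sx}
\end{align}
The scaling $b\mapsto r^{\alpha-1}b(r^\alpha t,rx)$ of \eqref{add} multiplies the Besov seminorm by $r^{(\fc-d)/p}$. So \eqref{sx} says that the drift is negligible at small scales, and all the uniqueness results above lie on this side of the scaling threshold or on the threshold itself. The same is true of the recent well-posedness results of Chen and Zhang \cite{CZ}, for a generalized martingale problem with divergence-free drift, and of Kinzebulatov and Yue \cite{KY} for $\alpha>1$.

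\vspace{2mm}
Beyond a scaling threshold one can only expect uniqueness from most starting points. For ordinary differential equations, DiPerna and Lions \cite{DL} constructed a unique regular flow for Sobolev fields with bounded divergence. Caravenna and Crippa \cite{CC} proved that the trajectory from almost every point is unique if the field is in $W^{1,p}$ with $p>d$. Bru\`e, Colombo and De Lellis \cite{BCD} showed that this fails for $p<d$. For Brownian noise and divergence-free drifts, see Galeati \cite{Gal} for uniqueness and L\"u and R\"ockner \cite{LR} for non-uniqueness. In these uniqueness results the condition on the divergence supplies a solution with bounded density.

Our aim is to find what remains of the theorem of Song and Xie when \eqref{sx} fails and nothing else is assumed. Call $x$ a branching point if the total variation diameter of the set of solutions on $[0,t]$ starting from $x$ does not tend to zero with $t$. For $\beta\in(0,1)$ and $p\in[1,\infty)$ we obtain the following classification (Theorems \ref{main1} and \ref{main2}).
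\begin{center}
\vspace{1mm}
\begin{tabular}{l|l}
exponents & set of branching points\\ \hline
$\fc>d$ & empty \cite{SX}\\
$\alpha<\fc\leq d$ and $\beta p>d$ & dimension at most $d-\fc$, and this is optimal\\
$\fc\leq\alpha$ or $\beta p\leq d$ & can have full Lebesgue measure
\end{tabular}
\vspace{1mm}
\end{center}
For example, if $d=3$, $\alpha=1/2$ and $\beta=3/5$, then \eqref{sx} requires $p>30$, while the second line covers $5<p\leq30$. In the second line we prove uniqueness among all weak solutions up to a positive stopping time. Theorem \ref{main3} makes it global in time under a weak incompressibility condition.

\vspace{2mm}
The proofs use the forward equation and no regularity theory for the backward one. We compare the marginals of two solutions by Kantorovich duality, as Natile, Peletier and Savar\'e \cite{NPS} did for monotone drifts. The cost is concave, and the estimate at contact points is a doubling of variables close to that of \cite{Zhao}. As in \cite{CC,BCD,Gal}, the oscillation of $b$ is measured along only one of the two solutions. This gives uniqueness until an additive functional explodes (Theorem \ref{main4}). To show that it does not explode at once, we need a substitute for the density bound. We prove that any solution, killed at a rate given by the oscillations of $b$, satisfies such a bound up to an arbitrarily small power. The counterexamples use a compressible trap, whose exit is modelled on \cite{TTW}, and a convex integration scheme adapted from \cite{MS,BCD,LR}.

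\vspace{2mm}
Section 2 contains the statements and Section 3 some preliminaries. The estimates for the forward equation are in Section 4, and the main results are proved in Section 5.

Throughout, $\alpha\in(0,1)$ and $T>0$ are fixed. We write $B(x,r)$ for a closed ball, $B_r:=B(0,r)$, $\mu(f):=\int f\dif\mu$ and $\sT_zf:=f(\cdot+z)-f$. The norm of $L^p(\mR^d)$ is $\|\cdot\|_p$, and $\dim$ is Hausdorff dimension. The positive constants $c,C$ may change from line to line.

\section{Statement of main results}

A symmetric $\alpha$-stable L\'evy measure has the form $r^{-1-\alpha}\dif r\,\Sigma(\dif\theta)$ in polar coordinates, with $\Sigma$ finite and symmetric. It is non-degenerate if the support of $\Sigma$ spans $\mR^d$. The following two hypotheses are those of \cite[Theorem 2.2]{SX}, and they are always in force.

\begin{enumerate}
\item[{\bf (H$^\nu$)}] $\nu(B_1^c)<\infty$, and $\nu_1\leq\nu\leq\nu_2$ on $B_1$ for two non-degenerate symmetric $\alpha$-stable L\'evy measures $\nu_1,\nu_2$.
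\item[{\bf (H$^\sigma$)}] $0<\kappa_0\leq\sigma\leq\kappa_1$ and $|\sigma(t,x,z)-\sigma(t,y,z)|\leq\kappa_2|x-y|^\vartheta$ for some $\vartheta\in(0,1]$.
\end{enumerate}
The remaining hypotheses are used only where stated.
\begin{enumerate}
\item[{\bf (H$^b_0$)}] $b$ is bounded, and uniformly continuous in $x$, uniformly in $t$.
\item[{\bf (H$^b_1$)}] $b\in L^\infty([0,T];B^\beta_{p,\infty}(\mR^d))$ with $\beta\in(0,1)$ and $d/\beta<p<\infty$.
\item[{\bf (H$^{\rm div}$)}] $\vartheta>\alpha/2$, and $\div b$ is bounded below, in the sense of distributions, by an element of $L^\infty([0,T];B^{-\alpha/2}_{\infty,1}(\mR^d))$, for instance by a constant.
\item[{\bf (H$^\nu_*$)}] $\nu(\dif z)\geq c|z|^{-d-\alpha}\dif z$ on $B_1$.
\end{enumerate}
Under {\bf (H$^b_1$)} we take the continuous version of $b(t,\cdot)$, so that {\bf (H$^b_0$)} holds. We always write $\fc=p(\alpha+\beta-1)$.

Let $\mD$ be the space of c\`adl\`ag paths on $[0,T]$, with coordinate process $X$ and natural filtration $(\sF_t)$. Let $\sM_x$ be the set of laws of weak solutions of \eqref{sde} starting from $x$. For bounded $b$ these are the solutions of the martingale problem for $\sL_t$; see \cite{Kurtz}. Put
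$$
\Delta_t(x):=\sup\big\{|\mP(A)-\mQ(A)|:\ \mP,\mQ\in\sM_x,\ A\in\sF_t\big\}.
$$
Weak uniqueness from $x$ means $\Delta_T(x)=0$. The set of \emph{branching points} is
$$
\cS:=\Big\{x\in\mR^d:\ \lim_{t\downarrow0}\Delta_t(x)>0\Big\}.
$$

\begin{theorem}\label{main1}
Assume {\bf (H$^b_1$)} and $\fc>\alpha$. Then $\sM_x\neq\emptyset$ for every $x$. There is an $(\sF_{t+})$-stopping time $\zeta:\mD\to[0,T]\cup\{\infty\}$ such that for all $x\in\mR^d$ and $\mP,\mQ\in\sM_x$,
\begin{align}
\mP(A\cap\{\zeta>t\})=\mQ(A\cap\{\zeta>t\}),\quad t\leq T,\ A\in\sF_t,\label{agree}
\end{align}
and the following hold.
\begin{enumerate}[(i)]
\item If $\fc>d$, then $\zeta\equiv\infty$.
\item If $\fc\leq d$, there is a set $E$ with $\dim E\leq d-\fc$ such that $\mP(\zeta>0)=1$ for all $x\notin E$ and $\mP\in\sM_x$. In particular $\dim\cS\leq d-\fc$.
\end{enumerate}
\end{theorem}

Case (i) is the range of \cite[Theorem 2.2]{SX}. The next result shows that the stopping time, the dimension and the two conditions $\fc>\alpha$ and $\beta p>d$ are all needed.

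\begin{theorem}\label{main2}
Consider \eqref{add} with $d\geq1$, $\beta\in(0,1)$ and $p\in[1,\infty)$. In each case below there is $b\in L^\infty([0,T];B^\beta_{p,\infty}(\mR^d))$ with the stated property.
\begin{enumerate}[(i)]
\item If $\fc<d$: weak uniqueness on $[0,T]$ fails from every starting point.
\item If $0<\fc<d$: $\dim\cS\geq d-\fc$.
\item If $\fc\leq\alpha$: $\cS=\mR^d$.
\item If $\beta p\leq d$: for almost every $x$, $\Delta_t(x)=1$ for all $t>0$.
\end{enumerate}
In (i)--(iii) the drift satisfies {\bf (H$^b_0$)}. In (iv) the conclusion holds for every Borel version of $b$, and $\div b=0$ if $d\geq2$.
\end{theorem}

The example in (i) compresses a positive amount of mass into a point. Under {\bf (H$^{\rm div}$)} we get uniqueness on the whole time interval.

\begin{theorem}\label{main3}
Assume {\bf (H$^b_1$)} and {\bf (H$^{\rm div}$)}.
\begin{enumerate}[(i)]
\item If $\alpha<\fc\leq d$, then \eqref{sde} has a unique weak solution on $[0,T]$ for every $x$ outside a set of dimension at most $d-\fc$.
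\item Assume also {\bf (H$^\nu_*$)}. Then (i) holds for $\fc=\alpha$ as well. For $\fc=d$ the weak solution is unique for every $x$, whatever the size of $b$.
\end{enumerate}
\end{theorem}

Theorems \ref{main1} and \ref{main3} rest on a criterion that involves no function space. Define
$$
\omega_r(t,x):=\sup_{|h|\leq r}|b(t,x+h)-b(t,x)|,\qquad\Os_j:=2^{(1-\alpha)j}\omega_{2^{-j}}.
$$
Thus $\Os_j$ compares the drift with the noise at scale $2^{-j}$.

\begin{theorem}\label{main4}
Assume {\bf (H$^b_0$)}. There is $c_0=c_0(d,\alpha,\vartheta,\kappa_0,\nu_1)>0$ with the following property. Suppose that either
\begin{enumerate}
\item[(A)] $V_j=2^{\alpha j}(\Os_j-c_0)^+$, or
\item[(B)] {\bf (H$^\nu_*$)} holds and $V_j=j^{-q}2^{\alpha j}\Os_j^q$ for some $q>1$.
\end{enumerate}
Put $V:=\sum_{j\geq1}V_j$ and $G_t:=\{\int_0^tV(s,X_s)\dif s<\infty\}$. Then for all $x\in\mR^d$ and $\mP,\mQ\in\sM_x$,
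$$
\mP(A\cap G_t)=\mQ(A\cap G_t),\quad t\leq T,\ A\in\sF_t.
$$
In particular, if $\mP(G_T)=1$ for one $\mP\in\sM_x$, then $\sM_x=\{\mP\}$.
\end{theorem}

\begin{remark}\rm
i) If the $(1-\alpha)$-H\"older seminorm of $b(t,\cdot)$ is at most $c_0$, then $V=0$ in case (A). This recovers \cite[Theorem 2.4]{SX} for $\alpha<1$.

ii) For $\alpha=1$, condition \eqref{sx} reads $\beta p>d$. No analogue of Theorem \ref{main1} holds for $\beta p<d$; see Remark \ref{one}.

iii) On the line $\fc=d$ we prove for general drifts only that $\dim\cS=0$, and we do not decide whether $\cS$ is empty. We do not know whether {\bf (H$^\nu_*$)} is needed in Theorem \ref{main3}(ii). Pathwise uniqueness is not treated here.
\end{remark}

\section{Preliminaries}

We refer to \cite{BCDa} for Besov spaces. For $\beta\in(0,1)$ we use the norm
$$
\|f\|_{B^\beta_{p,\infty}}=\|f\|_p+\sup_{h\neq0}|h|^{-\beta}\|\sT_hf\|_p.
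$$
By the triangle inequality,
\begin{align}
\omega_r(t,y)\leq2\omega_{2r}(t,x)\quad\text{if }|x-y|\leq r.\label{dbl}
\end{align}
The following form of Morrey's inequality is where $\beta p>d$ is used.

\begin{lemma}\label{morrey}
Under {\bf (H$^b_1$)}, $\|\omega_r(t)\|_p\leq Cr^\beta$ for all $r>0$. Consequently
\begin{align}
\|\Os_j(t)\|_p^p\leq C2^{-\fc j},\qquad\|\Os_j(t)\|_\infty^p\leq C2^{(d-\fc)j}.\label{Oj}
\end{align}
\end{lemma}
\begin{proof}
Put $r_k=2^{-k}r$ and
$$
I_k(x)^p:=r_k^{-2d}\int_{B(x,2r)}\int_{|h|\leq3r_k}|\sT_hb(t,y)|^p\dif h\dif y.
$$
Let $y\in B(x,r)$. By Jensen's inequality, the averages of $b(t,\cdot)$ over $B(y,r_k)$ and $B(y,r_{k+1})$ differ by at most $CI_k(x)$. Those over $B(y,r)$ and $B(x,r)$ differ by at most $CI_0(x)$. Hence $\omega_r\leq C\sum_{k\geq0}I_k$. Fubini's theorem gives $\|I_k\|_p\leq Cr^\beta2^{-k(\beta-d/p)}$, which is summable. The uniform bound in \eqref{Oj} follows by averaging the $p$-th power of \eqref{dbl} in $x$.
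\end{proof}

By {\bf (H$^\nu$)}, for $\gamma\in(\alpha,1]$ and $r\leq1$,
\begin{align}
\int_{\mR^d}\big(1\wedge|z/r|^\gamma\big)\nu(\dif z)\leq C_\gamma r^{-\alpha}.\label{nu}
\end{align}
Therefore every solution of \eqref{sde} satisfies
\begin{align}
\mP\Big(\sum_{s\leq t}|X_s-X_{s-}|\geq r\Big)\leq\mE\sum_{s\leq t}\Big(1\wedge\frac{|X_s-X_{s-}|}r\Big)\leq Ctr^{-\alpha}.\label{jump}
\end{align}

Existence under {\bf (H$^b_0$)} is standard. After mollifying $b$ and $\sigma$ in $x$, equation \eqref{sde} has a unique strong solution; see \cite{Kurtz}. The laws of these solutions are tight. The coefficients converge uniformly, so every limit point solves the martingale problem. The same argument extends to $[0,T]$ any solution given up to a stopping time.

For a Lipschitz function $\phi:\mR^d\to[0,1]$, let $\cK_\phi$ be the set of pairs $(f,g)$ of $[0,1]$-valued functions with Lipschitz constants at most $\Lip\phi$ and
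$$
f(x)-g(y)\leq\phi(x-y),\quad x,y\in\mR^d.
$$

\begin{lemma}\label{kant}
Let $\mu,\mu'$ be finite measures with $\mu(\mR^d)\leq\mu'(\mR^d)$. There are a maximizer $(f,g)$ of $\mu(f)-\mu'(g)$ over $\cK_\phi$ and a measure $\pi$ on $\mR^d\times\mR^d$, with marginals $\mu$ and $\pi_2\leq\mu'$, such that
$$
f(x)-g(y)=\phi(x-y)\quad\pi\text{-a.e.},\qquad g=0\quad(\mu'-\pi_2)\text{-a.e.}
$$
\end{lemma}
\begin{proof}
Put the mass that $\mu$ lacks at an extra point $\p$. Use the cost $c(x,y)=\phi(x-y)$, $c(\p,y)=0$. For a bounded continuous cost, Kantorovich duality \cite[Theorem 5.10]{Vil} gives a coupling and optimal potentials such that
$$
f(x)=\inf_y[g(y)+c(x,y)],\qquad g(y)=\sup_x[f(x)-c(x,y)],
$$
and $f(x)-g(y)=c(x,y)$ almost everywhere. Normalize $f(\p)=\inf g=0$. The two formulas show that $(f,g)\in\cK_\phi$. Every pair in $\cK_\phi$, extended by $f(\p)=0$, is admissible in the dual problem, so $(f,g)$ is a maximizer. Let $\pi$ be the restriction of the coupling to $\mR^d\times\mR^d$.
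\end{proof}

\section{Estimates for the forward equation}

In this section we assume {\bf (H$^b_0$)}.

\subsection{Comparison of two solutions}

Fix $\gamma$ with $\alpha<\gamma<1\wedge(\alpha+\vartheta)$. For integers $N>J\geq1$ put $R=2^{-J}$ and $r=2^{-N-1}$. We define a cost for each case of Theorem \ref{main4}.

In case (A), choose a basis $e_1,\dots,e_d$ of unit vectors in the support of the spherical part of $\nu_1$, and set
$$
\Big\|\sum_ih_ie_i\Big\|:=\sum_i|h_i|,\qquad\Phi(\varrho):=(\varrho/R)^\gamma.
$$
In case (B), set
$$
\|h\|:=|h|,\qquad\Phi(\varrho):=\bigg[\frac{\log(1+(\varrho/R^2)^{\gamma/q})}{\log(1+R^{-\gamma/q})}\bigg]^q.
$$
In both cases $|h|\leq\|h\|\leq C|h|$, $\Phi(R)=1$, $\Phi(\varrho)=O(\varrho^\gamma)$ as $\varrho\to0$, and
$$
0<\lambda(\varrho):=\varrho\Phi'(\varrho)/\Phi(\varrho)\leq\gamma.
$$
Indeed, in case (B), $\lambda=\gamma v/((1+v)\log(1+v))$ with $v=(\varrho/R^2)^{\gamma/q}$. This formula also gives, in case (B),
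\begin{align}
\Phi(\varrho)\lambda(\varrho)^q\leq CJ^{-q}\big(1\wedge2^{\gamma(2J-j)}\big)\leq Cj^{-q},\quad\varrho\leq2^{-j},\ j\geq1.\label{logc}
\end{align}
The cost is the Lipschitz function $\phi(h):=\Phi((\|h\|\vee r)\wedge R)$.

\begin{lemma}\label{contact}
There are $c_0,C>0$ such that the following holds for $J$ large and $N$ large depending on $J$. Let $(f,g)\in\cK_\phi$ and $f(x)-g(y)=\phi(x-y)$. If $f$ is differentiable at $x$ and $g$ at $y$, then
$$
\sL_tf(x)-\sL_tg(y)\leq C\sum_{j=J}^NV_j(t,x)+Cr^{-\alpha}\Phi(r).
$$
\end{lemma}
\begin{proof}
Let $h=x-y$. If $\|h\|\geq R$, then $\phi(h)=1$, so $f$ has a maximum at $x$ and $g$ a minimum at $y$. The left side is then non-positive.

Suppose $\|h\|<R$ and put $\varrho=\|h\|\vee r$. For all $z,z'$,
\begin{align}
\sT_zf(x)-\sT_{z'}g(y)\leq\phi(h+z-z')-\phi(h).\label{inc}
\end{align}
Taking $z=z'$ gives $\nabla f(x)=\nabla g(y)$. Since $\phi(h+z)\leq\Phi(\varrho+\|z\|)$, taking $z'=0$ gives $|\nabla f(x)|\leq C\Phi'(\varrho)$. Since $\lambda\leq\gamma$, we have $\Phi(\varrho+\|z\|)\leq\Phi(\varrho)(1+\|z\|/\varrho)^\gamma$ and $1\leq\varrho^{-\gamma}\Phi(\varrho)$. Hence
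$$
\phi(h+z)-\phi(h)\leq C\varrho^{-\gamma}\Phi(\varrho)(1\wedge|z|^\gamma).
$$
Split each of $\sigma(t,x,z)$ and $\sigma(t,y,z)$ into their minimum and a remainder, which lies in $[0,\kappa_2\varrho^\vartheta]$. For the remainders use \eqref{inc} with $z'=0$ or $z=0$. We get
\begin{align}
\sL_tf(x)-\sL_tg(y)\leq C\Phi'(\varrho)\omega_\varrho(t,x)+C\varrho^{\vartheta-\gamma}\Phi(\varrho)+I,\label{split}
\end{align}
where
$$
I:=\int\big[\sT_zf(x)-\sT_zg(y)\big]\big(\sigma(t,x,z)\wedge\sigma(t,y,z)\big)\nu(\dif z).
$$
The integrand of $I$ is non-positive by \eqref{inc}.

If $\|h\|<2r$, then \eqref{split} is at most $Cr^{-\alpha}\Phi(r)(1+\Os_N(t,x))$. In case (A), $\Os_N\leq c_0+2^{-\alpha N}V_N$. In case (B), $\Os_N\leq1+N^q2^{-\alpha N}V_N$, and $N^q\Phi(r)\leq1$ for large $N$. The claim follows in both cases.

Now let $2r\leq\|h\|=\varrho<R$. If $\nu'\leq\nu$ is a finite measure preserved by a map $\iota$, then \eqref{inc} gives
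$$
I\leq\kappa_0\int\big[\sT_zf(x)-\sT_{\iota z}g(y)\big]\nu'(\dif z)\leq\kappa_0\int\big[\phi(h+z-\iota z)-\phi(h)\big]\nu'(\dif z).
$$
In case (A), choose $i$ with $|h_i|\geq\varrho/d$ and let $\Gamma=\{z:\|z-\varrho e_i/(8d)\|\leq\eta\varrho\}$. At the centre of $\Gamma$ the two numbers $\|h\pm2z\|$ are $\varrho(1\pm\frac1{4d})$, in some order. By strict concavity, for small $\eta=\eta(d,\gamma)$ and all $z\in\Gamma$,
$$
\|h\pm2z\|\geq\varrho/2\geq r,\qquad\|h+2z\|^\gamma+\|h-2z\|^\gamma\leq(2-c)\varrho^\gamma.
$$
Moreover $\nu_1(\Gamma)\geq c\varrho^{-\alpha}$ by scaling and the choice of $e_i$. Take $\iota z=-z$ and let $\nu'$ be the restriction of $\nu_1$ to $\Gamma\cup(-\Gamma)$. Then $I\leq-c\varrho^{-\alpha}\Phi(\varrho)$.

In case (B) we use the refined basic coupling of Luo and Wang \cite{LW}. Let $\nu'=c\varrho^{-d-\alpha}\dif z$ on $B(0,\varrho/2)\cup B(h,\varrho/2)$, and let $\iota$ exchange the two balls by translation. Since $\phi(2h)\leq2^\gamma\Phi(\varrho)$,
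$$
I\leq c\varrho^{-\alpha}\big[\phi(0)+\phi(2h)-2\phi(h)\big]\leq-c\varrho^{-\alpha}\Phi(\varrho)+Cr^{-\alpha}\Phi(r).
$$

Since $\vartheta-\gamma>-\alpha$, half of the negative term absorbs the middle term of \eqref{split} when $J$ is large. Let $2^{-j-1}\leq\varrho<2^{-j}$, so that $J\leq j<N$. We obtain
$$
\sL_tf(x)-\sL_tg(y)\leq\varrho^{-\alpha}\Phi(\varrho)\big[C_1\lambda(\varrho)\Os_j(t,x)-c_1\big]+Cr^{-\alpha}\Phi(r).
$$
In case (A), take $c_0=c_1/C_1$. In case (B), the bracket is at most $C\lambda^q\Os_j^q$, and \eqref{logc} applies.
\end{proof}

\begin{proposition}\label{comp}
In the setting of Theorem \ref{main4}, let $\mP,\mQ\in\sM_x$ and $s<t\leq T$. Let $H$ be $\sF_s$-measurable with values in $[0,1]$. If the inequality of measures
$$
\mE^\mP[H1_{G_u};X_u\in\cdot\,]\leq\mE^\mQ[H;X_u\in\cdot\,]
$$
holds for $u=s$, then it holds for $u=t$.
\end{proposition}
\begin{proof}
Write the bound of Lemma \ref{contact} as $W(t,x)+\eps_N$, with $W=C\sum_{j=J}^NV_j$. The function $W$ is bounded and continuous in $x$. For fixed $J$, both $\eps_N$ and $\phi(0)$ tend to zero as $N\to\infty$, because $\gamma>\alpha$. For $\Lambda>0$ and $u\in[s,t]$ put
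$$
\mu_u:=\mE^\mP\Big[H1_{G_s}\e^{-\Lambda\int_s^uW(v,X_v)\dif v};X_u\in\cdot\,\Big],\qquad\mu'_u:=\mE^\mQ[H;X_u\in\cdot\,].
$$
Then $\mu_u(\mR^d)\leq\mu_u'(\mR^d)$ and $\int_s^t\mu_u(W(u))\dif u\leq1/\Lambda$.

Let a superscript $\eta$ denote convolution with an even mollifier supported in $B_\eta$, and set
$$
D(u):=\max_{(f,g)\in\cK_\phi}\big[\mu_u(f^\eta)-\mu'_u(g^\eta)\big].
$$
The functions inside the maximum are uniformly Lipschitz in $u$, with derivatives
\begin{align}
\mu_u\big(\sL_uf^\eta-\Lambda W(u)f^\eta\big)-\mu'_u(\sL_ug^\eta).\label{der}
\end{align}
The set $\cK_\phi$ is compact and metrizable for locally uniform convergence. By tightness of the marginals, \eqref{der} is continuous on it, uniformly in $u$. So outside one null set of times, $D$ is differentiable and \eqref{der} is the derivative for every pair.

Fix such a time $u$, and take $(f,g)$ and $\pi$ from Lemma \ref{kant} for $\mu_u^\eta$ and $(\mu'_u)^\eta$. Since this pair attains the maximum, $D'(u)$ equals \eqref{der}. By {\bf (H$^b_0$)} and {\bf (H$^\sigma$)}, $\sL_uf^\eta-(\sL_uf)^\eta$ tends to zero as $\eta\to0$, uniformly in $u$, $x$ and the pair. The same holds for $g$. As $Wf^\eta\geq0$,
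$$
D'(u)\leq\int\big[\sL_uf(x)-\sL_ug(y)\big]\dif\pi-\int\sL_ug\,\dif\big((\mu'_u)^\eta-\pi_2\big)+o_\eta(1).
$$
The marginals are absolutely continuous, so $f$ and $g$ are differentiable almost everywhere with respect to them. In the second integral $g$ is at its minimum, hence $\sL_ug\geq0$. Lemma \ref{contact} now gives $D'(u)\leq\mu_u^\eta(W(u))+\eps_N+o_\eta(1)$. Also $D(s)\leq\phi(0)$, because $\mu_s\leq\mu_s'$. Integrating and letting $\eta\to0$, we find
$$
\mu_t(f)-\mu'_t(g)\leq\phi(0)+T\eps_N+1/\Lambda,\qquad(f,g)\in\cK_\phi.
$$

Let $\varphi:\mR^d\to[0,1]$ be Lipschitz. Since $\phi=1$ outside $B_R$, the pair $(\varphi,1\wedge(\varphi+R\Lip\varphi))$ belongs to $\cK_\phi$ for large $J$ and $N$. Letting $N\to\infty$ yields
$$
\mE^\mP\Big[H1_{G_t}\varphi(X_t)\e^{-C\Lambda\int_s^t\sum_{j\geq J}V_j(v,X_v)\dif v}\Big]\leq\mu'_t(\varphi)+2^{-J}\Lip\varphi+1/\Lambda.
$$
On $G_t$ the exponent tends to zero as $J\to\infty$. Let $J\to\infty$ and then $\Lambda\to\infty$.
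\end{proof}

\subsection{Upper bounds for the marginals}

The first bound holds for every solution and needs no information on $\div b$. Fix $q>1$ and put
\begin{align}
U_j:=2^{\alpha j}\Os_j^q,\qquad U^N:=\sum_{j=1}^NU_j,\qquad A^N_t:=\int_0^tU^N(s,X_s)\dif s.\label{U}
\end{align}

\begin{proposition}\label{kill}
For every $\eps\in(0,1)$ there are $\Lambda,C>0$ such that, for every solution, all $N\geq1$, $t\in(0,T]$, $y\in\mR^d$ and $r\geq2^{-N}$,
$$
\mE\big[\e^{-\Lambda A^N_t};X_t\in B(y,r)\big]\leq Ct^{-d/\alpha}r^{d-\eps}.
$$
\end{proposition}
\begin{proof}
We shall choose $K\geq2$, then $\delta>0$ and $r_0\leq K^{-2}$; these determine $\Lambda$. Put
$$
\mu_t:=\mE\big[\e^{-\Lambda(t+A_t^N)};X_t\in\cdot\,\big],\qquad M(r):=\sup_{t\leq T,\,y}t^{d/\alpha}\mu_t(B(y,r))\leq T^{d/\alpha}.
$$
Let $2^{-N}\leq r\leq r_0$. Since $\Os_j\leq\delta+\delta^{1-q}\Os_j^q$ and $b$ is bounded,
\begin{align}
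\omega_\varrho\leq\varrho\big(2\delta r^{-\alpha}+C_\delta(1+U^N)\big),\qquad\varrho\geq r.\label{om}
\end{align}
Put $\tau=(Kr)^\alpha$ and $R=K^2r$, and fix $y$ and $t\geq2\tau$. Let $\theta$ be any solution of $\dot\theta_s=b(s,\theta_s)$ with $\theta_t=y$. Let $Z$ be the pure jump process with independent increments and jump intensity $\sigma(s,\theta_s,z)\nu(\dif z)\dif s$. Take a smooth $\psi$ with $1_{B_1}\leq\psi\leq1_{B_2}$, let $w(\xi)=(1+|\xi|^2)^{-(d+1)/2}$, and define
$$
u_s(\xi):=\mE\psi\Big(\frac{\xi+Z_t-Z_s}r\Big),\qquad\Psi_s(\xi):=\psi(\xi/R)u_s(\xi)+K^{-1}w(\xi/r).
$$
We apply It\^o's formula to $\e^{-\Lambda(s+A_s^N)}\Psi_s(X_s-\theta_s)$ on $[t-\tau,t]$, and note that $\Psi_t\geq1_{B_r}$.

Write $\xi=x-\theta_s$ and $\bar M=t^{-d/\alpha}M(r)$. Until $K$ is chosen, $C$ does not depend on $K,\delta,r,N$. Covering $\mR^d$ by balls of radius $r$ shows that every translate of $w(\cdot/r)$ has $\mu_s$-integral at most $C\bar M$. Now $\psi+|\nabla\psi|+|\nabla w|\leq Cw$, and $u_s$ is an average of translates of $\psi(\cdot/r)$. So for $v=u_s$ or $v=w(\cdot/r)$ and every $z$,
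\begin{align}
\int v(\xi+z)\mu_s(\dif x)\leq C\bar M,\qquad\int|\sT_zv(\xi)|\mu_s(\dif x)\leq C\bar M\Big(1\wedge\frac{|z|}r\Big).\label{tr}
\end{align}

\emph{Drift and killing.} The first term of $\Psi_s$ is supported in $B_{2R}$ and has gradient at most $C/r$. Because of the second term, there is therefore $L_K$ with
$$
(r+|\xi|)|\nabla\Psi_s(\xi)|\leq L_K\Psi_s(\xi).
$$
Take $\Lambda=L_KC_\delta$. By \eqref{om} with $\varrho=r+|\xi|$,
$$
\big(b(s,x)-b(s,\theta_s)\big)\cdot\nabla\Psi_s(\xi)-\Lambda\big(1+U^N(s,x)\big)\Psi_s(\xi)\leq2\delta L_Kr^{-\alpha}\Psi_s(\xi).
$$
The $\mu_s$-integral of the right side is at most $C\delta L_Kr^{-\alpha}\bar M$.

\emph{Jumps.} For the first term of $\Psi_s$, the time derivative and the jump part add up to
\begin{align*}
&\psi(\xi/R)\int\sT_zu_s(\xi)\big[\sigma(s,x,z)-\sigma(s,\theta_s,z)\big]\nu(\dif z)\\
&\qquad+\int\big[\psi((\xi+z)/R)-\psi(\xi/R)\big]u_s(\xi+z)\sigma(s,x,z)\nu(\dif z).
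\end{align*}
By \eqref{tr} and \eqref{nu}, the $\mu_s$-integral of this is at most $C\bar M(R^\vartheta r^{-\alpha}+R^{-\alpha})$. The second term of $\Psi_s$ contributes at most $CK^{-1}r^{-\alpha}\bar M$.

\emph{Initial term.} The increment $Z_t-Z_{t-\tau}$ has the law of $Kr\,\Xi$ plus an independent variable. Here $\Xi$ is the value at time one of the pure jump L\'evy process with L\'evy measure $\kappa_0\nu_1|_{B_1}$. The exponent of $\Xi$ has bounded derivatives of every positive order and is at most $C-c|\cdot|^\alpha$. So $\Xi$ has a Schwartz density. Thus $u_{t-\tau}$ is bounded by an average of translates of $CK^{-d}w(\cdot/(Kr))$, and
$$
\int\Psi_{t-\tau}(\xi)\mu_{t-\tau}(\dif x)\leq Ct^{-d/\alpha}K^{-d}M(Kr)+CK^{-1}\bar M.
$$

Adding these bounds, we get
\begin{align*}
t^{d/\alpha}\mu_t(B(y,r))&\leq C_1K^{-d}M(Kr)\\
&\quad+C_1M(r)\big[K^{-1}+K^{-\alpha}+K^{\alpha-1}+K^\alpha(R^\vartheta+\delta L_K)\big].
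\end{align*}
Choose $K$ with $4C_1\leq K^\eps$ and $C_1(K^{-1}+K^{-\alpha}+K^{\alpha-1})\leq1/4$. Then choose $\delta$ and $r_0$ so that the coefficient of $M(r)$ is at most $1/2$. For $t<2\tau$ the left side is at most $2^{d/\alpha}(Kr)^d$. Taking the supremum gives
$$
r^{\eps-d}M(r)\leq\tfrac12(Kr)^{\eps-d}M(Kr)+CK^d,\qquad2^{-N}\leq r\leq r_0.
$$
Since $r^{\eps-d}M(r)$ is bounded for $r\geq r_0$, iteration proves the claim.
\end{proof}

The second bound is obtained by the method of Nash and Moser. It is used only for Theorem \ref{main3}.

\begin{proposition}\label{nash}
Under {\bf (H$^{\rm div}$)}, for every $x$ there is $\mP\in\sM_x$ under which $X_t$ has a density bounded by $Ct^{-d/\alpha}$ for $0<t\leq T$.
\end{proposition}
\begin{proof}
Mollification in $x$ preserves the hypotheses. By the compactness argument of Section 3, it suffices to prove a uniform bound for mollified coefficients and initial densities in $C_c^\infty$. In that case the density $\rho_t$ of $X_t$ is bounded in every $W^{n,1}$. To see this, remove the jumps smaller than $\delta$, so that the forward equation is a bounded perturbation of a transport equation. It is a contraction in $L^1$. Its commutator with derivatives of order $n$ is bounded from $W^{n,1}$ to $L^1$, uniformly in $\delta$ by \eqref{nu}. Apply Gronwall's inequality and let $\delta\to0$.

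Let $k\geq2$ and $u=\rho_t^{k/2}$. For $a,a'\geq0$, the weighted arithmetic--geometric mean inequality gives
$$
ka(a'^{\,k-1}-a^{k-1})\leq(k-1)(a'^{\,k}-a^k)-(a'^{\,k/2}-a^{k/2})^2.
$$
Therefore
$$
\frac{\dif}{\dif t}\|u\|_2^2=k\int\rho_t\sL_t(\rho_t^{k-1})\dif x\leq(k-1)\int\sL_t(u^2)\dif x-\kappa_0\int_{B_1}\|\sT_zu\|_2^2\,\nu_1(\dif z).
$$
By Plancherel's theorem the last integral is at least $c\|u\|_{H^{\alpha/2}}^2-C\|u\|_2^2$. Decreasing $\vartheta$, we may assume $\alpha<\vartheta+\alpha/2<1$. The Littlewood--Paley decomposition gives, for $|z|\leq1$,
\begin{align*}
\Big|\int\sT_z(u^2)\sigma(t,x,z)\dif x\Big|&\leq C\sum_{j\geq-1}(1\wedge2^j|z|)2^{-(\vartheta+\alpha/2)j}\|u^2\|_{B^{\alpha/2}_{1,\infty}}\\
&\leq C|z|^{\vartheta+\alpha/2}\|u^2\|_{B^{\alpha/2}_{1,\infty}}.
\end{align*}
The large jumps contribute at most $C\|u\|_2^2$. The drift contributes $-\int u^2\div b\,\dif x\leq C\|u^2\|_{B^{\alpha/2}_{1,\infty}}$. Since $\|u^2\|_{B^{\alpha/2}_{1,\infty}}\leq C\|u\|_2\|u\|_{H^{\alpha/2}}$, we conclude that
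$$
\frac{\dif}{\dif t}\|u\|_2^2\leq-c\|u\|_{H^{\alpha/2}}^2+Ck^2\|u\|_2^2.
$$

Put $Y_k(t)=t^{(k-1)d/\alpha}\|\rho_t\|_k^k$ and $M_k=\sup_{t\leq T}Y_k(t)$, so that $M_1=1$. Nash's inequality $\|u\|_2^{2+2\alpha/d}\leq C\|u\|_{H^{\alpha/2}}^2\|u\|_1^{2\alpha/d}$ yields
$$
tY_k'\leq Y_k\big[Ck^2-c(Y_k/M_{k/2}^2)^{\alpha/d}\big].
$$
As $Y_k(0)=0$, this implies $M_k\leq(Ck^2)^{d/\alpha}M_{k/2}^2$. Hence $M_k^{1/k}$ is bounded along $k=2^n$, and $\|\rho_t\|_\infty\leq Ct^{-d/\alpha}$.
\end{proof}

\section{Proofs of the main results}

We prove the uniqueness results in Subsections 5.1 and 5.2, and construct the examples in Subsections 5.3 and 5.4.

\subsection{Proof of Theorem \ref{main4}}

The hypothesis of Proposition \ref{comp} holds for $s=0$ and $H=1$. If it holds at time $s$ for $H$, it also holds for $H1_B(X_s)$ with $B$ Borel. By induction, $\mP(A\cap G_t)\leq\mQ(A)$ for all sets $A=\{X_{t_1}\in B^1,\dots,X_{t_n}\in B^n\}$ with $t_i\leq t$. The inequality extends to finite disjoint unions of such sets, and then to $\sF_t$ by the monotone class theorem. Apply it to $A\cap G_t$ and exchange $\mP$ and $\mQ$. \qed

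\subsection{Proofs of Theorems \ref{main1} and \ref{main3}}

The exceptional set comes from the following counting argument. Put $K_0=\sqrt d+2$ and $r_n=2^{-n}$.

\begin{lemma}\label{tube}
Assume {\bf (H$^b_1$)}, $m\geq1$ and $\alpha m\leq\fc\leq d$. Let $0\leq F\in L^\infty([0,T];L^m(\mR^d))$ and $\eta>0$. There are $a>\alpha$ and a set $E$ with $\dim E\leq d-\alpha m+\eta$ such that the following holds with $t_n=r_n^a$. For every $x\notin E$ there are curves $\theta^n$, defined for large $n$, such that
\begin{align}
\sum_nt_n^{-d/\alpha}\int_0^{t_n}\!\!\int_{B(\theta^n_t,2K_0r_n)}F(t,y)\dif y\dif t<\infty,\label{sum}
\end{align}
and such that $\mP(\Omega_n)\to1$ for every $\mP\in\sM_x$, where
$$
\Omega_n:=\big\{|X_t-\theta^k_t|\leq K_0r_k\text{ for all }k\geq n\text{ and }t\leq t_k\big\}.
$$
\end{lemma}
\begin{proof}
Choose $a>\alpha$ with $d(a/\alpha-1)<\eta/m$. Fix a large $n$ and write $r=r_n$. For each $z\in r\mZ^d$ choose a solution $\theta(z)$ of $\dot\theta=b(t,\theta)$ starting at $z$. Call $z$ alive at time $t$ if
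$$
\int_0^t\omega_{K_0r}(s,\theta_s(z))\dif s\leq r/2.
$$
If $z$ is alive at time $t$, then $|\theta_t(z)-\theta_t(z')|\geq r/2$ for all $z'\neq z$. Indeed the distance is initially at least $r$, and while it is below $r$ its rate of change is at most $\omega_r(s,\theta_s(z))$. By \eqref{dbl} and Lemma \ref{morrey},
$$
\sum_{z\text{ alive at }s}\omega_{K_0r}(s,\theta_s(z))^p\leq Cr^{-d}\|\omega_{2K_0r}(s)\|_p^p\leq Cr^{\beta p-d}.
$$
Integrate over $[0,t_n]$. By H\"older's inequality, a point that is not alive at $t_n$ contributes at least $(r/2)^pt_n^{1-p}$. So the number of such points is at most $Ct_n^pr^{\beta p-p-d}\leq Cr^{\fc-d}$.

For the points alive at $t_n$, the balls $B(\theta_t(z),2K_0r)$ have bounded overlap. Hence at most $Cr^{\alpha m-d-\eta}$ of them violate
\begin{align}
\int_0^{t_n}\!\!\int_{B(\theta_t(z),2K_0r)}F^m\dif y\dif t\leq t_nr^{d-\alpha m+\eta}.\label{good}
\end{align}
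Let $E_n$ be the union of the cubes $z+[0,r)^d$ over these two kinds of points, and let $E=\limsup_nE_n$. Each $E_n$ consists of at most $Cr_n^{-(d-\alpha m+\eta)}$ cubes, which gives the dimension bound.

Let $x\notin E$. For large $n$ put $\theta^n=\theta(z)$, where $x\in z+[0,r_n)^d$. By \eqref{good} and H\"older's inequality, the double integral in \eqref{sum} is at most $Ct_nr_n^{d-\alpha+\eta/m}\leq Cr_n^{d+\eta/m}$. The choice of $a$ makes the series converge.

By \eqref{jump} and the Borel--Cantelli lemma, almost surely for large $n$ the jumps of $X$ on $[0,t_n]$ have total length at most $r_n$. On $[0,t_n]$, up to and including the first exit of $X-\theta^n$ from $B_{K_0r_n}$, we then have
$$
|X_t-\theta^n_t|\leq\sqrt d\,r_n+r_n+r_n/2<K_0r_n.
$$
So there is no exit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Existence was shown in Section 3. With $V$ as in case (A) of Theorem \ref{main4}, define
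$$
\zeta:=\inf\Big\{t\leq T:\int_0^tV(s,X_s)\dif s=\infty\Big\},\qquad\inf\emptyset=\infty.
$$
Then $\{\zeta>T\}=G_T$, and $\{\zeta>t\}=\bigcup_{t'>t}G_{t'}$ for $t<T$. So \eqref{agree} follows from Theorem \ref{main4}. It implies $\Delta_t(x)\leq\mP(\zeta\leq t)$ for any $\mP\in\sM_x$. If $\fc>d$, then $V$ is bounded by \eqref{Oj}, which proves (i).

Let $\alpha<\fc\leq d$. Choose $m\in(1,\fc/\alpha)$ and use \eqref{U} with $q=p/m$. Here $q>1$, since $\beta<1$ gives $\fc<\alpha p$. We have $V_j\leq CU_j$, and $\|U_j(t)\|_m\leq C2^{-(\fc/m-\alpha)j}$ by \eqref{Oj}. Hence for small $\eps>0$,
\begin{align}
F:=\sum_{j\geq0}2^{\eps j}U_j\in L^\infty([0,T];L^m(\mR^d)).\label{F}
\end{align}
Apply Lemma \ref{tube} to $F$. Let $x$ lie outside its exceptional set and let $\mP\in\sM_x$. Put $\mu_t=\mE[\e^{-\Lambda A^N_t};X_t\in\cdot\,]$, with $\Lambda$ from Proposition \ref{kill}.

Let $t_{k+1}\leq t\leq t_k$, $1\leq j\leq N$ and $\varrho=r_j\wedge r_k$. By \eqref{dbl}, $U_j(t,y)$ is at most $C$ times the average of $U_{j-1}(t,\cdot)$ over $B(y,\varrho)$. Thus
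\begin{align*}
\int_{B(\theta^k_t,K_0r_k)}U_j\dif\mu_t&\leq C\int_{B(\theta^k_t,2K_0r_k)}U_{j-1}(t,y)\,\varrho^{-d}\mu_t(B(y,\varrho))\dif y\\
&\leq Ct_k^{-d/\alpha}2^{\eps j}\int_{B(\theta^k_t,2K_0r_k)}U_{j-1}(t,y)\dif y.
\end{align*}
For $j\geq k$ the last step is Proposition \ref{kill}. For $j<k$ it follows from $r_k^{-d}\leq t_k^{-d/\alpha}$. Summing over $j$ and $k$, we obtain
\begin{align*}
\mE\big[1-\e^{-\Lambda A^N_{t_n}};\Omega_n\big]&=\Lambda\,\mE\Big[\int_0^{t_n}\e^{-\Lambda A^N_t}U^N(t,X_t)\dif t;\Omega_n\Big]\\
&\leq C\sum_{k\geq n}t_k^{-d/\alpha}\int_0^{t_k}\!\!\int_{B(\theta^k_t,2K_0r_k)}F\dif y\dif t,
\end{align*}
with $C$ independent of $N$. On $\{\zeta=0\}$, $A^N_{t_n}\to\infty$ as $N\to\infty$. So $\mP(\{\zeta=0\}\cap\Omega_n)$ is bounded by $C$ times the tail of \eqref{sum}, and $\mP(\zeta=0)=0$.

The set of $x$ for which some $\mP\in\sM_x$ has $\mP(\zeta=0)>0$ therefore has dimension at most $d-\alpha m+\eta$. Let $m\uparrow\fc/\alpha$ and $\eta\downarrow0$.
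\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mP\in\sM_x$ be given by Proposition \ref{nash}. If $F$ and $E$ are as in Lemma \ref{tube} and $x\notin E$, the density bound and \eqref{sum} give
$$
\mE\Big[\int_0^{t_n}F(t,X_t)\dif t;\Omega_n\Big]+\mE\int_{t_n}^TF(t,X_t)\dif t<\infty
$$
for large $n$. Hence $\int_0^TF(t,X_t)\dif t<\infty$ almost surely.

For (i), take $F$ from \eqref{F}. Then $V\leq CF$, so Theorem \ref{main4}(A) gives $\sM_x=\{\mP\}$. Let $m\uparrow\fc/\alpha$ and $\eta\downarrow0$.

For (ii), use Theorem \ref{main4}(B) with $q=p>1$. If $\fc=\alpha$, then $V\in L^\infty([0,T];L^1)$ by \eqref{Oj}, and we take $F=V$ and $m=1$. If $\fc=d$, then \eqref{Oj} gives, for every $x$,
$$
\mE\int_0^T2^{\alpha j}\Os_j^p(t,X_t)\dif t\leq C2^{\alpha j}\int_0^T\big(1\wedge t^{-d/\alpha}2^{-dj}\big)\dif t\leq C.
$$
Since $\sum_jj^{-p}<\infty$, we get $\mP(G_T)=1$.
\end{proof}

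\subsection{Proof of Theorem \ref{main2}(i)--(iii)}

Let $\fc<d$, that is, $\beta<1-\alpha+d/p$. Choose $a\in(\alpha,1)$ and $\beta'\in(\beta,1)$ with $\beta'\leq1-a+d/p$. Let $L$ be indexed by $\mR$, with $L_0=0$. By \eqref{jump} and the Borel--Cantelli lemma, $L_t=o(|t|^{1/a})$ almost surely as $t\to0$. So
$$
\Theta:=\sup_{-1\leq t<0}|t|^{-1/a}|L_t|<\infty,
$$
and we can fix $M\geq2$ with $\mP(1+4\Theta<M)\geq1/2$. Choose smooth fields $v_-,v_+$ supported in $B_{2M}$ such that
$$
v_-(x)=-\tfrac2ax\ \text{ on }B_M,\qquad v_+=\pm\tfrac2ae_1\ \text{ on }B(\pm2e_1,1).
$$
From now on $e_1,\dots,e_d$ is the standard basis. Put
$$
v(t,x):=|t|^{1/a-1}v_\pm(x/|t|^{1/a})\quad\text{for }0<\pm t<1,
$$
and $v=0$ at other times. This field is bounded and uniformly $(1-a)$-H\"older in $x$. By the choice of $\beta'$, $\|\sT_hv(t)\|_p\leq C(1\wedge|h|^{\beta'})$.

A \emph{trap} of size $\ell$ with \emph{apex} $(t_0,x_0)$ is the field
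$$
\ell^{1-\alpha}v\big((t-t_0)/\ell^\alpha,(x-x_0)/\ell\big).
$$
Its \emph{cylinder} is $[t_0-\ell^\alpha,t_0+\ell^\alpha)\times B(x_0,2M\ell)$, and its \emph{mouth} is $\{t_0-\ell^\alpha\}\times B(x_0,\ell)$.

\begin{lemma}\label{trap}
Let $b$ be a sum of traps with disjoint cylinders in $(0,T)\times\mR^d$ and sizes in $\{2^{-n}:n\geq0\}$. Suppose that at each time at most $C\ell^{\fc-d}$ traps of size $\ell$ are present. Then $b\in L^\infty([0,T];B^\beta_{p,\infty})$, and {\bf (H$^b_0$)} holds.

Take finitely many of these traps, ending by time $t$. If under some $\mP\in\sM_x$ the graph of $X$ meets one of their mouths with probability $\pi$, then $\Delta_t(x)\geq\pi/2$.
\end{lemma}
\begin{proof}
Let $b_\ell$ be the sum of the traps of size $\ell$. It satisfies {\bf (H$^b_0$)} and $|b_\ell|\leq C\ell^{1-\alpha}$, so $b$ satisfies {\bf (H$^b_0$)}. At most two traps contribute to $\sT_hb_\ell$ at any point. Scaling gives
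$$
\|b_\ell(t)\|_p\leq C\ell^\beta,\qquad\|\sT_hb_\ell(t)\|_p\leq C\ell^\beta\big(1\wedge|h/\ell|^{\beta'}\big).
$$
Summing over dyadic $\ell$ proves the Besov bound.

By scaling, it is enough to study the motion in the field $v$. Let $|X_{-1}|\leq1$ and suppose that $\dif X_t=-\frac2{a|t|}X_t\dif t+\dif L_t$ on $[-1,0)$. Then
$$
\frac{\dif}{\dif t}\Big(|t|^{-2/a}(X_t-L_t)\Big)=-\frac2a|t|^{-2/a-1}L_t,
$$
and integration gives $|X_t|\leq(1+4\Theta)|t|^{1/a}$. If $1+4\Theta<M$, this path solves the equation with drift $v$. It is the only solution on $[-1,0)$, since $v$ is Lipschitz in $x$ away from $t=0$. So, conditionally on the past, a solution in the mouth reaches the apex with probability at least $1/2$.

From the apex, both $2t^{1/a}e_1+L_t$ and $-2t^{1/a}e_1+L_t$ solve the equation for $t<1$ as long as $|L_t|\leq t^{1/a}$. This holds up to a positive stopping time, after which we extend them as in Section 3. They are distinguished by the sign of the first coordinate for small $t>0$.

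Now follow $\mP$ until the first visit to an apex of the chosen family, which occurs with probability at least $\pi/2$. Continue with one or the other of these two solutions. The resulting elements of $\sM_x$ differ by at least $\pi/2$ on an event of $\sF_t$.
\end{proof}

\begin{proof}[Proof of (i)]
Take a single small trap. The stable density is positive, so its mouth is reached with positive probability from every $x$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $E$ be a self-similar Cantor set of dimension $d-\fc$. Its $\ell$-separated subsets have at most $C\ell^{\fc-d}$ points. Choose dyadic $\ell_n\leq1$ with $3\ell_1^\alpha<T$ and $6\ell_{n+1}^\alpha\leq\ell_n^\alpha$. Place traps of size $\ell_n$ with apexes $(2\ell_n^\alpha,y)$, where $y$ runs over a maximal $5M\ell_n$-separated subset of $E$.

Let $x\in E$. Before time $\ell_n^\alpha$ the drift is at most $C\ell_n^{1-\alpha}$. So at time $\ell_n^\alpha/2$, any solution from $x$ is within $C\ell_n$ of one of the points $y$ with probability at least $1/2$. The drift vanishes on $[\ell_n^\alpha/2,\ell_n^\alpha]$. By scaling, the solution is therefore in a mouth at time $\ell_n^\alpha$ with probability at least $c>0$, independent of $n$. Lemma \ref{trap} gives $E\subset\cS$.
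\end{proof}

\begin{proof}[Proof of (iii)]
We use many sizes of traps at once, each of which is met at roughly the same rate. Fix a small $\delta>0$. For each large $k$ put $\tau=4^{-k}$. We leave $[\tau,2\tau)$ empty and place finitely many traps in $I=[2\tau,4\tau)$.

\emph{A random periodic configuration.} Fix a dyadic $\varrho\leq\tau^{1/\alpha}$. For dyadic $\ell$, let $h_\ell$ be the dyadic number in $[k\ell^{1-\alpha/d},2k\ell^{1-\alpha/d})$. We only use $\ell$ so small that $5M\ell\leq h_\ell\leq\varrho$. Take $\lfloor\tau\ell^{-\alpha}\rfloor$ consecutive time slots of length $2\ell^\alpha$ in $I$. A \emph{group} $i$ is a size $\ell$ together with one of its slots. It consists of the traps that fill this slot and are centred at the points of $\xi_i+h_\ell\mZ^d$. The shifts $\xi_i$ are independent and uniform on $[0,h_\ell)^d$.

Put $\pi_i=(\ell/h_\ell)^d\leq\ell^\alpha$. For each size, the sum of $\pi_i$ over its slots lies between $ck^{-d}\tau$ and $k^{-d}\tau\leq\delta$. We can therefore choose finitely many sizes such that
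$$
\sum_\ell\ell^\alpha\leq\delta,\qquad\delta\leq\sum_i\pi_i\leq2\delta.
$$
Delete each trap whose cylinder meets that of a larger trap of the original configuration. The remaining cylinders are disjoint, and they form a $\varrho\mZ^d$-periodic family.

Let $Y$ be a stable process on $I$, independent of the shifts, with $Y_{2\tau}$ uniform on $[0,\varrho)^d$. Let $s_i$ be the beginning of the slot of group $i$. Let $A_i$ be the event that
\begin{enumerate}[(a)]
\item $(s_i,Y_{s_i})$ lies in a mouth of group $i$;
\item no trap of a larger size $\ell'$ whose slot meets that of $i$ is centred within $(4M+1)\ell'$ of $Y_{s_i}$;
\item the graph of $Y$ meets no cylinder of another group.
\end{enumerate}
All three conditions refer to the configuration before deletion. Given $Y$ and the other shifts, (a) has probability $|B_1|\pi_i$. Conditions (b) and (c) do not involve $\xi_i$. At most two slots of each larger size matter in (b), so (b) fails with probability at most $C\sum_\ell\ell^\alpha\leq C\delta$.

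The $2M$-neighbourhood of $L([0,2])$ has volume at most
$$
C\Big(1+\sum_{0<s\leq2}1\wedge|L_s-L_{s-}|\Big),
$$
which has finite mean. By scaling, $Y$ meets a cylinder of group $j$ with probability at most $C\pi_j$. So (c) fails with probability at most $C\delta$. The events $A_i$ are disjoint. Hence, for $\delta$ small and independent of $k$,
$$
\mP\Big(\bigcup_iA_i\Big)\geq|B_1|\delta(1-C\delta)=:c_1>0.
$$
On $A_i$ the trap in (a) is not deleted, by (b). We can thus fix the shifts so that, with probability at least $c_1$, the graph of $Y$ first enters the remaining cylinders through a mouth.

\emph{The drift.} Keep only the traps centred in $B_k$. At any time the number of those of size $\ell$ is at most
$$
C(k/h_\ell)^d\leq C\ell^{\alpha-d}\leq C\ell^{\fc-d},
$$
because $\fc\leq\alpha$. Let $b$ be the sum of these traps over all large $k$. Then Lemma \ref{trap} applies.

Let $X$ be a solution from any point $x$. The drift vanishes on $[\tau,2\tau)$ and $\varrho\leq\tau^{1/\alpha}$. So the law of $X_{2\tau}$ modulo $\varrho\mZ^d$ dominates $c_2$ times the uniform law, with $c_2>0$ independent of $k$. On $I$, the process $X$ equals $X_{2\tau}+L_t-L_{2\tau}$ until it enters a cylinder. This free path stays in $B_{k-1}$ with probability tending to one as $k\to\infty$. Hence $X$ meets a mouth during $I$ with probability at least $c_1c_2-o(1)$. Lemma \ref{trap} gives $\Delta_t(x)\geq c_1c_2/2$ for every $t>0$.
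\end{proof}

\subsection{Proof of Theorem \ref{main2}(iv)}

We use travelling concentrated perturbations as in \cite{MS}, and keep the densities positive as in \cite{BCD,LR}. Let $\sA$ be the generator of $L$ and $\bar\rho(t,\cdot)$ the density of $L_{1+t}$. On $[0,T]$ this density is comparable to $(1+|x|)^{-d-\alpha}$, and all its derivatives are $O(\bar\rho)$. Write $Q=(0,T)\times\mR^d$.

Call $(b,\rho,R)$ \emph{admissible} if $b$ and $\rho-\bar\rho$ belong to $C_c^\infty(Q)$, $\rho>0$, $R/\bar\rho\in C_b^\infty(Q)$, and
\begin{align}
\p_t\rho+\div(b\rho+R)=\sA\rho.\label{fp}
\end{align}
For a field $\Psi\in C_c^\infty$ we have $\sA\div\Psi=\div\cH\Psi$, where
$$
\cH\Psi(x):=\int_{|z|\leq1}\int_0^1z\,(\div\Psi)(x+uz)\dif u\,\nu(\dif z)+\int_{|z|>1}\sT_z\Psi(x)\nu(\dif z).
$$
The field $\cH\Psi$ and its derivatives are $O(\bar\rho)$, and $\|\cH\Psi\|_1\leq C(\|\Psi\|_1+\|\div\Psi\|_1)$.

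The first lemma removes part of the error $R$.

\begin{lemma}\label{step}
Let $\beta p\leq d$. Let $(b,\rho^i,R^i)$, $i=1,2$, be admissible with the same drift. Let $0\leq a^i\in C_c^\infty(Q)$, $|\xi|=1$ and $\eps>0$. There are admissible triples $(\tilde b,\tilde\rho^i,\tilde R^i)$ such that
\begin{gather*}
\sup_t\|\tilde b-b\|_{B^\beta_{p,\infty}}+\sup_t\|\tilde\rho^i-\rho^i\|_1+\|\tilde R^i-R^i+a^i\xi\|_{L^1(Q)}\leq\eps,\\
\|\tilde b\tilde\rho^i-b\rho^i\|_{L^1(Q)}\leq\|a^i\|_{L^1(Q)}+\eps.
\end{gather*}
If $d\geq2$, then $\div(\tilde b-b)=0$.
\end{lemma}
\begin{proof}
The parameters are a speed $\Lambda$, a mesh $\ell\leq d^{-1/2}$, and an integer $n$ with $2^{-n}<\ell/2$. Take a smooth field $Y$ supported in $B_2$ and equal to $\xi$ on $B_1$, divergence-free if $d\geq2$. Put
$$
Y_n:=\frac1n\sum_{j=n+1}^{2n}Y(2^j\cdot).
$$
This field equals $\xi$ on $B_{4^{-n}}$ and vanishes outside $B_{2^{-n}}$. Since $\beta\leq d/p$,
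$$
\|\sT_hY_n\|_p\leq\frac Cn\sum_{j\geq0}2^{-\beta j}(1\wedge2^j|h|)\leq\frac Cn|h|^\beta.
$$
So $Y_n\to0$ in $B^\beta_{p,\infty}$ and in $L^1$. For $k\in\mZ^d$ let $c_k(t)=\ell k+\Lambda t\xi$. Take $\eta\in C_c^\infty(Q)$ equal to one within spatial distance one of the supports of $a^1$ and $a^2$. Define
$$
w(t,x):=\Lambda\sum_k\eta(t,c_k(t))Y_n(x-c_k(t)),\qquad\tilde b:=b+w.
$$

Let $0\leq\varpi\in C_c^\infty((-1,1)^d)$ satisfy $\sum_k\varpi(\cdot-k)=1$, and put $\varpi_k=\varpi((\cdot-c_k(t))/\ell)$. Let $\chi_n$ be a smooth probability density supported in $B_{4^{-n}}$, and set
$$
\cP f:=\sum_k\Big(\int f\varpi_k\dif x\Big)\chi_n(\cdot-c_k(t)).
$$
A test function of mean zero on a cube of side $2\ell$ is the divergence of a test field on that cube, whose $L^1$-norm is at most $C\ell$ times its own. The field is obtained linearly, by integrating one variable at a time. Apply this to each function $(\int f\varpi_k)\chi_n(\cdot-c_k)-f\varpi_k$. For $f\in C_c^\infty(Q)$ we obtain $\cG f\in C_c^\infty(Q)$ with
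$$
\cP f-f=\div\cG f,\qquad\|\cG f(t)\|_1\leq C\ell\|f(t)\|_1.
$$

We omit the index $i$. Put $\theta=\Lambda^{-1}(\cP a-a)$ and $\tilde\rho=\rho+\theta$. Differentiating $\cP a$ in time gives
$$
\p_t\cP a+\Lambda\div(\xi\cP a)=\cP(\p_ta+\Lambda\xi\cdot\nabla a),
$$
and hence
$$
\p_t\theta+\div(\xi\cP a)=\div\big[a\xi+\cG(\Lambda^{-1}\p_ta+\xi\cdot\nabla a)\big].
$$
Since $w=\Lambda\xi$ on the support of $\cP a$,
$$
\tilde b\tilde\rho-b\rho=\xi\cP a+b\theta+w(\rho-a/\Lambda).
$$
Therefore \eqref{fp} holds for the new triple with
$$
\tilde R:=R-a\xi-\cG(\Lambda^{-1}\p_ta+\xi\cdot\nabla a)-b\theta-w(\rho-a/\Lambda)+\Lambda^{-1}\cH\cG a.
$$
We have $\|\cP a(t)\|_1=\|a(t)\|_1$, so $\|\theta(t)\|_1\leq C/\Lambda$. The last four terms of $\tilde R$ have norm at most $C(\ell+1/\Lambda+\|w\|_{L^1(Q)})$ in $L^1(Q)$, with $C$ independent of $\ell$, $n$ and $\Lambda\geq1$. For large $\Lambda$ we also have $\tilde\rho\geq\rho-a/\Lambda>0$. Choose $\Lambda$ large, $\ell$ small, and then $n$ large.
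\end{proof}

The second lemma separates the two densities at an early time, at the price of a small error.

\begin{lemma}\label{sep}
Let $(b,\rho^i,R^i)$, $i=1,2$, be admissible and let $\eps\in(0,1)$. For every sufficiently small $t_*>0$, one can change $(\rho^2,R^2)$ on $(0,2t_*)$, by at most $\eps$ in $L^1(Q)$, so that the triple stays admissible and, for some Borel set $A$,
$$
\int_A\rho^1(t_*)\dif x\leq2\eps,\qquad\int_{A^c}\rho^2(t_*)\dif x\leq2\eps.
$$
\end{lemma}
\begin{proof}
Let $t_*$ be so small that $b=0$ and $\rho^i=\bar\rho$ on $[0,2t_*]$. Take $a\in C_c^\infty(\mR^d)$ with $0\leq a<\bar\rho(t_*)$ and $\int a>1-\eps$. Take a smooth $1$-periodic function $G$ with $G'\geq-1$ and $G'=-1$ outside $\mZ+[0,\eps]$. Let $\eta(t)$ be a smooth bump with $\eta(t_*)=1$ and total variation $2$. Put
$$
\Psi:=\lambda^{-1}\eta(t)a(x)G(\lambda x_1)e_1,\qquad A:=\{x:\lambda x_1\in\mZ+[0,\eps]\}.
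$$
Add $\div\Psi$ to $\rho^2$ and $\cH\Psi-\p_t\Psi$ to $R^2$. This preserves \eqref{fp}. We have $\div\Psi=\eta aG'(\lambda x_1)+O(1/\lambda)$ on a fixed compact set. Moreover $\|\p_t\Psi\|_{L^1(Q)}\leq C/\lambda$ and $\|\cH\Psi(t)\|_1\leq C$. All claims follow on taking $\lambda$ large and the support of $\eta$ short.
\end{proof}

\begin{proof}[Proof of (iv)]
Start with two copies of $(0,\bar\rho,0)$. At stage $n$, apply Lemma \ref{sep} with $\eps=2^{-n}$ and a time $t_n<t_{n-1}/2$, where $t_0=T$. This gives a set $A_n$. Next approximate each $R^i$ within $2^{-n}$ in $L^1(Q)$ by $\sum_\xi a^i_\xi\xi$. Here $\xi$ runs over $\pm e_1,\dots,\pm e_d$, and $0\leq a^i_\xi\in C_c^\infty(Q)$ with $\|a_\xi^i\|_{L^1(Q)}\leq\|R^i\|_{L^1(Q)}$. Apply Lemma \ref{step} with $\eps=2^{-n}$ once for each $\xi$.

The resulting triples $(b_n,\rho^i_n,R^i_n)$ satisfy $\|R_n^i\|_{L^1(Q)}\leq C2^{-n}$. Hence $b_n\to b$ in $C([0,T];B^\beta_{p,\infty})$, $\rho_n^i(t)\to\rho^i(t)$ in $L^1$ for every $t$, and $b_n\rho_n^i\to b\rho^i$ in $L^1(Q)$. Moreover
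\begin{align}
\int_{A_n}\rho^1(t_n)\dif x+\int_{A_n^c}\rho^2(t_n)\dif x\leq C2^{-n}.\label{sing}
\end{align}

Fix a Borel version of $b$. We construct weak solutions with marginals $\rho^i$, and omit $i$. The field $v_n=b_n+R_n/\rho_n$ belongs to $C_b^\infty(Q)$. Let $X^n$ solve \eqref{add} with drift $v_n$ and initial density $\bar\rho(0)$. Testing \eqref{fp} against solutions of the smooth backward equation shows that $X^n_t$ has density $\rho_n(t)$. Put $D^n=X^n-X^n_0-L$. For every bounded continuous field $u$,
\begin{align}
\mE\sup_{t\leq T}\Big|D^n_t-\int_0^tu(s,X^n_s)\dif s\Big|\leq\|(v_n-u)\rho_n\|_{L^1(Q)}\to\|(b-u)\rho\|_{L^1(Q)}.\label{lim}
\end{align}
The limit can be made arbitrarily small by the choice of $u$. So $(D^n)$ is tight in the space of continuous paths. Let $(X_0,D,L)$ be a limit point in law of $(X^n_0,D^n,L)$, and put $X=X_0+D+L$. Then $X_t$ has density $\rho(t)$, and the increments of $L$ are independent of the past of $(X,L)$. Passing to the limit in \eqref{lim} gives
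$$
\mE\sup_{t\leq T}\Big|D_t-\int_0^tb(s,X_s)\dif s\Big|\leq2\|(b-u)\rho\|_{L^1(Q)}
$$
for every $u$. Thus $X$ solves \eqref{add}.

Let $\mP^1,\mP^2$ be the two laws. The event $\{X_{t_n}\in A_n\text{ for all large }n\}$ belongs to $\sF_t$ for every $t>0$. By \eqref{sing} it has probability zero under $\mP^1$ and one under $\mP^2$. Condition on $X_0=x$. Since $\bar\rho(0)>0$, we get $\Delta_t(x)=1$ for almost every $x$ and all $t>0$.
\end{proof}

\begin{remark}\label{one}\rm
Part (iv) also holds for $\alpha=1$ when $\beta p<d$. In the definition of $\cH$, replace $(\div\Psi)(x+uz)$ by $\sT_{uz}(\div\Psi)(x)$. In Lemma \ref{step}, $\|\nabla(\cP a-a)\|_1\leq C4^n$ gives $\|\cH\cG a\|_1\leq Cn$. The norms of $Y_n$ in $B^\beta_{p,\infty}$ and $L^1$ now decay exponentially, and at most $C\ell^{-d}$ terms of $w$ are present at any time. So we fix $\ell$, take $\Lambda=n^2$ and let $n\to\infty$. In Lemma \ref{sep} we choose the support of $\eta$ after $\lambda$. The rest is unchanged.
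\end{remark}

\end{document}
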